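\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\H{\mathbb{H}}
\def\V{\mathcal{V}}
\def\I{\mathcal{I}}
\def\p{\mathfrak{p}}
\def\st{\, | \,}
\DeclareMathOperator{\ind}{ind}
\newcommand{\fri}{{\mathrm{i}}}
\newcommand{\frj}{{\mathrm{j}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\title{On the zero sets of central polynomials over division rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D$ be a division ring. We determine when, for every left ideal $I$ of $D[x_1,\dotsc,x_n]$, a polynomial that vanishes at the zeros of $I$ with commuting coordinates must vanish at all the zeros of $I$ in $D^n$. This was known to hold for the real quaternions, and the characterization problem was posed by Alon, Chapman and Paran. We give a criterion valid for every $D$ and every $n$, and make it explicit when $D$ is algebraic over its center. The centrally finite examples are precisely the fields and the Hamilton quaternion algebras over formally real Pythagorean fields. We also construct centrally infinite examples, and show that in general the property depends on $n$.
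\end{abstract}

\section{Introduction}

Let $D$ be a division ring with center $F$, and let $R=D[x_1,\dotsc,x_n]$, the variables being central. A polynomial $f=\sum_\alpha f_\alpha x^\alpha$ is evaluated at a point $p=(q_1,\dotsc,q_n)\in D^n$ by the rule
$$f(p)=\sum_\alpha f_\alpha p^\alpha,\qquad p^\alpha=q_1^{\alpha_1}\dotsm q_n^{\alpha_n}.$$
Let $D^n_c$ denote the set of points whose coordinates commute pairwise. For a left ideal $I\subseteq R$, write $\V(I)$ for its set of common zeros in $D^n$, and put $\V_c(I)=\V(I)\cap D^n_c$. We study the following property of $D$:
\begin{quote}
$(P_n)$\quad For every left ideal $I\subseteq D[x_1,\dotsc,x_n]$, each polynomial vanishing on $\V_c(I)$ vanishes on $\V(I)$.
\end{quote}
It is trivial if $n=1$ or if $D$ is commutative. Beyond that, the following is known.
\begin{enumerate}
\item The real quaternion algebra $\H$ satisfies $(P_2)$, by a theorem of Gori, Sarfatti and Vlacci \cite{GSV24}.
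\item $\H$ satisfies $(P_n)$ for all $n$. This is the main theorem of Alon and Paran in \cite{AP24}, obtained independently in \cite{GSV26}. It extends the Nullstellensatz of \cite{AP21} from $\H^n_c$ to $\H^n$.
\item Alon and Paran asked whether the same is true for all division rings. Alon, Chapman and Paran \cite{ACP} showed that $(P_2)$ fails for a certain quaternion algebra over a rational function field in three variables.
\end{enumerate}
The paper \cite{ACP} ends with the problem of characterizing the division rings over which the theorem of \cite{AP24} holds. Our answer uses the following notion.

\begin{defi}\label{def:rep}
Let $C$ be a division subring of $D$. A point $b\in D^s_c$ is \emph{representable over $C$} if for every $d\geq 0$ there exist points $c_1,\dotsc,c_m\in C^s_c$ and elements $u_1,\dotsc,u_m\in D$, left linearly independent over $C$, such that
\begin{equation}\label{eq:rep}
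b^\alpha=c_1^\alpha u_1+\dotsb+c_m^\alpha u_m\qquad\text{for all } |\alpha|\leq d.
\end{equation}
\end{defi}

The model for (\ref{eq:rep}) is the Representation Formula for slice regular functions (see \cite{GSS}). If $\iota,\kappa\in\H$ are non-commuting square roots of $-1$, $C=\R+\R\iota$ and $b=\xi+\eta\kappa$ with $\xi,\eta\in\R^s$, that formula is (\ref{eq:rep}) with $c_{1,2}=\xi\pm\eta\iota$ and $u_{1,2}=(1\mp\iota\kappa)/2$. Writing $C_D(a)$ for the centralizer of $a$, we prove:

\begin{thm}\label{thm:main}
Let $D$ be any division ring and let $n\geq 2$. Then $D$ satisfies $(P_n)$ if and only if for every $a\in D$, every point of $D^{n-1}_c$ is representable over $C_D(a)$.
\end{thm}

When $D$ is algebraic over $F$, the criterion becomes a condition on the subfields of $D$, and it no longer involves $n$.

\begin{thm}\label{thm:alg}
Let $D$ be algebraic over its center $F$. The following are equivalent:
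\begin{enumerate}
\item $D$ satisfies $(P_n)$ for all $n$.
\item $D$ satisfies $(P_2)$.
\item There is a Galois extension $\Omega/F$, possibly infinite, such that a finite field extension of $F$ embeds over $F$ in $D$ if and only if it embeds over $F$ in $\Omega$.
\end{enumerate}
\end{thm}

Recall that a field is \emph{Pythagorean} if every sum of squares in it is a square. Combining Theorem \ref{thm:alg} with a theorem of Fein and Schacher \cite{FS}, we get a complete list in finite dimension.

\begin{cor}\label{cor:finite}
Let $[D:F]<\infty$ and $n\geq 2$. Then $D$ satisfies $(P_n)$ if and only if either $D=F$, or $F$ is a formally real Pythagorean field and $D\cong(-1,-1)_F$.
\end{cor}

This may be compared with Paran's recent classification \cite{Par} of the centrally finite division rings with the Amitsur--Small property, which concerns contractions of maximal left ideals. There the noncommutative examples are the algebras $(-1,-1)_F$ with $F$ real closed.

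For general $D$, Theorem \ref{thm:main} is a criterion and not a list. Our last theorem shows that the hypotheses of Corollary \ref{cor:finite} and Theorem \ref{thm:alg} cannot be dropped, and that no fixed number of variables suffices to test the property.

\begin{thm}\label{thm:examples}
\begin{enumerate}
\item There is a division ring, algebraic and of infinite dimension over its center, which satisfies $(P_n)$ for all $n$.
\item There is a division ring, not algebraic over its center, which satisfies $(P_n)$ for all $n$.
\item For every $n\geq 1$ there is a division ring which satisfies $(P_n)$ but not $(P_{n+1})$.
\end{enumerate}
\end{thm}

The proofs in \cite{AP24} and \cite{ACP} rest on the spheres of $\H^n$, which are not available in general. We work instead with the largest left ideal vanishing at a given point. Substituting the coordinates one at a time reduces the problem to points $(a,b)$ with $b\in D^{n-1}_c$. The ideal of such a point descends to a polynomial ring over $C_D(a)$, where linear duality produces the formula (\ref{eq:rep}).

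Section \ref{sec:prelim} contains two preliminary lemmas, and section \ref{sec:rep} studies representable points. Theorem \ref{thm:main} is proved in section \ref{sec:proof}, Theorem \ref{thm:alg} and its corollary in section \ref{sec:alg}, and Theorem \ref{thm:examples} in section \ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

For $u\in D^*$ and $p=(q_1,\dotsc,q_n)$ we write $p^u=(uq_1u^{-1},\dotsc,uq_nu^{-1})$. For $S\subseteq D^n$, let $\I(S)$ be the set of polynomials vanishing on $S$. To a point $p\in D^n$ we attach the left ideal
$$I_p=\{f\in R\st (hf)(p)=0\text{ for all } h\in R\}.$$
For a left ideal $I$, we have $p\in\V(I)$ if and only if $I\subseteq I_p$. If $p\in D^n_c$ then $(x^\alpha f)(p)=f(p)p^\alpha$, so $I_p=\I(\{p\})$.

\begin{defi}
The \emph{closure} of a left ideal $I$ is the left ideal $\I(\V_c(I))$. We call $I$ \emph{closed} if it equals its closure, or equivalently, if it is an intersection of ideals $I_c$ with $c\in D^n_c$.
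\end{defi}

\begin{lemma}\label{lem:closed}
$D$ satisfies $(P_n)$ if and only if $I_p$ is closed for every $p\in D^n$.
\end{lemma}
\begin{proof}
Under $(P_n)$, the closure of $I_p$ is a left ideal vanishing on $\V(I_p)$, and in particular at $p$. It is therefore contained in $I_p$. Conversely, if $p\in\V(I)$ and $I_p$ is closed, then $I\subseteq I_p$ implies $\I(\V_c(I))\subseteq I_p$.
\end{proof}

From now on, $y=(y_1,\dotsc,y_s)$ is a tuple of central variables. The following descent argument is standard.

\begin{lemma}\label{lem:descent}
Let $a\in D$ and $C=C_D(a)$. A left $D$-subspace $W\subseteq D[y]$ with $Wa\subseteq W$ is spanned by $W\cap C[y]$.
\end{lemma}
\begin{proof}
Fix a monomial order, and let $\Lambda$ be the set of leading monomials of the nonzero elements of $W$. By Gaussian elimination, $W$ is spanned by elements $f_\mu$, $\mu\in\Lambda$, where $f_\mu$ has leading term $\mu$ and involves no other monomial of $\Lambda$. The element $af_\mu-f_\mu a$ of $W$ involves no monomial of $\Lambda$, so it is zero. Thus $f_\mu\in C[y]$.
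\end{proof}

\section{Representable points}\label{sec:rep}

Let $C$ be a division subring of $D$ and let $b\in D^s_c$. The relations of $b$ over $C$ form a left ideal of $C[y]$,
$$J=J_C(b)=\{h\in C[y]\st h(b)=0\}.$$
Its zeros and its closure are always taken over $C$, so that $\V_c(J)\subseteq C^s_c$.

\begin{lemma}\label{lem:rep}
The point $b$ is representable over $C$ if and only if $J_C(b)$ is closed.
\end{lemma}
\begin{proof}
Suppose that $J$ is closed. Fix $d$, and let $M=\sum_{|\alpha|\leq d}Cb^\alpha$. Each $c\in\V_c(J)$ gives a well defined left $C$-linear functional $h(b)\mapsto h(c)$ on $M$. As $J$ is closed, these functionals have zero common kernel, so they include a basis of the dual of $M$. Hence there are $c_1,\dotsc,c_m\in\V_c(J)$ for which
\begin{equation}\label{eq:iso}
M\longrightarrow C^m,\qquad h(b)\longmapsto (h(c_1),\dotsc,h(c_m))
\end{equation}
is an isomorphism. The preimages $u_1,\dotsc,u_m$ of the standard basis are left linearly independent over $C$ and satisfy (\ref{eq:rep}).

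Conversely, suppose that $b$ is representable, and let $f\in C[y]$ vanish on $\V_c(J)$. By Hilbert's basis theorem, $J$ has finitely many generators $h_1,\dotsc,h_r$. Take (\ref{eq:rep}) with $d\geq\deg f$ and $d\geq \deg h_j$ for all $j$. From $0=h_j(b)=\sum_i h_j(c_i)u_i$ and the independence of the $u_i$ we get $h_j(c_i)=0$. Thus $c_i\in\V_c(J)$ for all $i$, and $f(b)=\sum_i f(c_i)u_i=0$.
\end{proof}

Let us call $u\in D^*$ a \emph{conjugator} of $b$ into $C$ if $b^u\in C^s$.

\begin{lemma}\label{lem:conj}
If $1$ is a sum of conjugators of $b$ into $C$, then $b$ is representable over $C$. The converse holds if $\sum_\alpha Cb^\alpha$ has finite left dimension over $C$.
\end{lemma}
\begin{proof}
Write $1=u_1+\dotsb+u_m$ as a sum of conjugators, with $m$ minimal. The $u_i$ are left independent over $C$. Indeed, if, say, $u_m=\sum_{i<m}\gamma_iu_i$ with $\gamma_i\in C$, then $1=\sum_{i<m}(1+\gamma_i)u_i$, and the nonzero terms of this shorter sum are conjugators. Now $b^\alpha=\sum_i u_ib^\alpha=\sum_i(b^{u_i})^\alpha u_i$ for all $\alpha$.

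For the converse, use (\ref{eq:iso}) with $d$ so large that $M=\sum_\alpha Cb^\alpha$. Right multiplication of $h(b)$ by the coordinate $b_j$ replaces $h$ by $y_jh$. On $C^m$ it therefore multiplies the $i$-th entry on the right by the $j$-th coordinate $c_{ij}$ of $c_i$. Hence $u_ib_j=c_{ij}u_i$, so the $u_i$ are conjugators. Their sum is $1$, by (\ref{eq:rep}) with $\alpha=0$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Let $s=n-1$ and write $R=D[x,y]$, where $x=x_1$. For a given $a\in D$, consider the surjective map
$$\pi\colon R\to D[y],\qquad \sum f_{i,\alpha}x^iy^\alpha\mapsto\sum f_{i,\alpha}a^iy^\alpha.$$
The next lemma is an ideal-theoretic form of the computation in \cite[Lemma 4.1]{AP24}.

\begin{lemma}\label{lem:peel}
For every $q\in D^s$ we have
$$I_{(a,q)}=\{f\in R\st \pi(f)a^k\in I_q\text{ for all } k\geq0\}.$$
Consequently, if $I_q=\bigcap_{b\in B}I_b$ for a set $B\subseteq D^s$, then $I_{(a,q)}=\bigcap_{b\in B}I_{(a,b)}$.
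\end{lemma}
\begin{proof}
We have $f(a,q)=\pi(f)(q)$, and $\pi(hx^kf)=h\pi(f)a^k$ for $h\in D[y]$. The products $hx^k$ span $R$ additively, and the claims follow.
\end{proof}

\begin{lemma}\label{lem:two_blocks}
Let $b\in D^s_c$ and $C=C_D(a)$. Then $I_{(a,b)}$ is closed if and only if $b$ is representable over $C$.
\end{lemma}
\begin{proof}
Let $J=J_C(b)$ and $W=\{h\in D[y]\st (ha^k)(b)=0\text{ for all }k\geq 0\}$. Since $a$ commutes with $C[y]$, we have $W\cap C[y]=J$. Let $(e_\lambda)$ be a basis of $D$ as a right $C$-space, so that $D[y]=\bigoplus_\lambda e_\lambda C[y]$. By Lemmas \ref{lem:peel} and \ref{lem:descent},
$$I_{(a,b)}=\pi^{-1}(W)=\pi^{-1}\Big(\bigoplus_\lambda e_\lambda J\Big).$$
This ideal vanishes on $\{a\}\times\V_c(J)$, and it contains $x-a$ and $J$. Therefore $\V_c(I_{(a,b)})=\{a\}\times\V_c(J)$.

A polynomial $\sum e_\lambda h_\lambda$ with $h_\lambda\in C[y]$ vanishes at a point of $C^s$ if and only if each $h_\lambda$ does. So the closure of $I_{(a,b)}$ is $\pi^{-1}(\bigoplus_\lambda e_\lambda\bar J)$, where $\bar J$ is the closure of $J$. As $\pi$ is surjective, $I_{(a,b)}$ is closed if and only if $J=\bar J$. Now apply Lemma \ref{lem:rep}.
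\end{proof}

\begin{customthm}{\ref{thm:main}}
Let $D$ be any division ring and let $n\geq 2$. Then $D$ satisfies $(P_n)$ if and only if for every $a\in D$, every point of $D^{n-1}_c$ is representable over $C_D(a)$.
\end{customthm}
\begin{proof}
The condition is necessary by Lemmas \ref{lem:closed} and \ref{lem:two_blocks}. We prove its sufficiency by induction on $n$.

First, $D$ satisfies $(P_{n-1})$. This is trivial for $n=2$. For $n>2$ and $b\in D^{n-2}_c$, a formula (\ref{eq:rep}) for $(b,0)$ gives one for $b$ upon deleting the last coordinate, so the induction hypothesis applies.

Now let $p=(a,q)\in D^n$. By Lemma \ref{lem:closed}, $I_q=\bigcap_{b\in B}I_b$ for some $B\subseteq D^{n-1}_c$. By Lemma \ref{lem:peel}, $I_p=\bigcap_{b\in B}I_{(a,b)}$, and by Lemma \ref{lem:two_blocks} each ideal in this intersection is closed. Hence $I_p$ is closed, and $(P_n)$ follows from Lemma \ref{lem:closed}.
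\end{proof}

The proof shows in particular that $(P_n)$ implies $(P_{n-1})$. Here is a first application.

\begin{cor}\label{cor:weyl}
If $az-za=1$ for some $a,z\in D$, then $D$ does not satisfy $(P_2)$.
\end{cor}
\begin{proof}
Let $C=C_D(a)$ and $b=a-z^{-1}$. Then $b^2-2ab+a^2=az^{-1}-z^{-1}a+z^{-2}=0$, so $(y-a)^2\in J_C(b)$. The only zero of $(y-a)^2$ in $C$ is $a$. Thus $y-a$ lies in the closure of $J_C(b)$, but not in $J_C(b)$.
\end{proof}

\section{Algebraic division rings}\label{sec:alg}

In this section all embeddings and tensor products are over $F$.

\begin{proof}[Proof of Theorem \ref{thm:alg}]
The implication $(1)\Rightarrow(2)$ is trivial.

$(2)\Rightarrow(3)$. Let $a,b\in D$, $K=F(a)$, $L=F(b)$ and $C=C_D(a)$. For $w\in D^*$, Theorem \ref{thm:main} and Lemma \ref{lem:conj} give $1=\sum u_i$, where the $u_i$ conjugate the algebraic element $b^w$ into $C$. Hence every $w=\sum u_iw$ is a sum of conjugators of $b$ into $C$.

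Each such conjugator $u$ defines a ring homomorphism from $K\otimes L$ onto a subfield of $D$,
$$\psi_u(k\otimes \ell)=k\,u\ell u^{-1}.$$
Let $K\otimes L$ act on $D$ by $(k\otimes\ell)\cdot w=kw\ell$. This action is faithful, being the restriction of an action of the simple ring $D\otimes D^{\mathrm{op}}$. We have $z\cdot u=\psi_u(z)u$, and the conjugators generate $D$ additively. It follows that the maximal ideals $\ker\psi_u$ have zero intersection. So the finite dimensional algebra $K\otimes L$ is a product of fields, and each factor is the image of some $\psi_u$. In other words, $K\otimes L$ is reduced, and every compositum of $K$ and $L$ embeds in $D$.

Taking $a=b$, we see that every element of $D$ is separable over $F$. In particular, every finite extension of $F$ inside $D$ is simple. Consider the finite subextensions of a separable closure of $F$ that embed in $D$. This family is closed under passing to subextensions and to $F$-conjugates, and by the above, under composita. Its union is the required field $\Omega$.

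$(3)\Rightarrow(1)$. Let $a\in D$, $b\in D^s_c$ and $L=F(b_1,\dotsc,b_s)$. Choose a finite Galois subextension $E$ of $\Omega$ in which $F(a)$ and $L$ embed, and embed $E$ in $D$. Two elements of $D$ with the same minimal polynomial over $F$ are conjugate, by Dickson's theorem \cite[\S16]{Lam}. We may therefore assume that $a\in E$, so that $E\subseteq C_D(a)$.

The embeddings $\varphi_1,\dotsc,\varphi_m\colon L\to E$ give an isomorphism $E\otimes L\cong E^m$. Its primitive idempotents satisfy $\sum\varepsilon_i=1$ and $\varepsilon_i(1\otimes\ell)=(\varphi_i(\ell)\otimes1)\varepsilon_i$. Let $u_i$ be the image of $\varepsilon_i$ under the linear map $E\otimes L\to D$, $k\otimes\ell\mapsto k\ell$. Then $\sum u_i=1$ and $u_i\ell=\varphi_i(\ell)u_i$ for $\ell\in L$, so the nonzero $u_i$ are conjugators of $b$ into $C_D(a)$. We conclude by Lemma \ref{lem:conj} and Theorem \ref{thm:main}.
\end{proof}

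For the corollary we use the following result.

\begin{thm}[Fein--Schacher \cite{FS}]\label{thm:FS}
Let $[D:F]<\infty$ and let $\Omega\neq F$ be a finite Galois extension of $F$ which embeds in every maximal subfield of $D$. Then $F$ is Pythagorean, $\Omega=F(\sqrt{-1})$, and $D$ contains $(-1,-1)_F$.
\end{thm}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
Suppose that $[D:F]=d^2>1$ and that $D$ satisfies $(P_n)$, hence $(P_2)$. Let $\Omega$ be as in Theorem \ref{thm:alg}. Its finite subextensions embed in $D$, so $[\Omega:F]\leq d$. Every maximal subfield of $D$ has degree $d$ and embeds in $\Omega$, so it is isomorphic to $\Omega$. By Theorem \ref{thm:FS}, $F$ is Pythagorean, $d=2$ and $D\cong(-1,-1)_F$. Since $-1$ is not a square in $F$, it is not a sum of squares.

Conversely, let $F$ be formally real and Pythagorean. The square of a nonzero pure quaternion in $(-1,-1)_F$ has the form $-\beta^2$ with $\beta\in F^*$. So condition (3) of Theorem \ref{thm:alg} holds with $\Omega=F(\sqrt{-1})$.
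\end{proof}

\begin{rk}\label{rk:rational}
In particular, $(P_2)$ fails for $(-1,-1)_\Q$. Explicitly, the ideal generated by $x_1^2+1$ and $x_2^2+2$ vanishes at $(\fri,\fri+\frj)$, but it has no zero with commuting coordinates, as $[\Q(\sqrt{-1},\sqrt{-2}):\Q]=4$. This settles the question in \cite[\S6]{ACP} of whether there is such an example with a center of transcendence degree less than $3$.
\end{rk}

\section{Centrally infinite examples}\label{sec:examples}

\subsection{An algebraic example}

We need to embed a division algebra and a field in a common division algebra. Results of this kind are due to Schofield and Van den Bergh \cite{SV94} and to Rowen and Saltman \cite{RS}, and the next lemma is a variant of theirs. We include a proof of the form we need. It uses the classical generic crossed product, basic facts on Brauer groups \cite{GS}, and the index reduction formula of \cite{SV92}: if $B,B'$ are central simple algebras over a field, and $F'$ is the function field of the Severi--Brauer variety of $B'$, then
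\begin{equation}\label{eq:index}
\ind(B\otimes F')=\gcd_{j\geq 0}\ \ind(B\otimes B'^{\otimes j}).
\end{equation}

\begin{lemma}\label{lem:amalgam}
Let $F\supseteq\overline\Q$ be a field, $A$ a central division $F$-algebra of degree $d$, and $E/F$ a Galois extension of degree $m$. Then $A$ and $E$ embed over $F$ in a finite dimensional central division algebra over a finitely generated extension $F'$ of $F$.
\end{lemma}
\begin{proof}
Let $G=\mathrm{Gal}(E/F)$. Take an exact sequence $0\to M\to P\to I_G\to0$, where $I_G$ is the augmentation ideal and $P$ is a free $\Z G$-module of finite rank. Then $H^2(G,M)\cong H^1(G,I_G)\cong\Z/m$; let $\xi$ be a generator. The group $G$ acts on the fraction fields $E(M)\subseteq E(P)$ of the group algebras. Let $k=E(M)^G$, and let $\Delta$ be the crossed product of $E(M)/k$ defined by $\xi$. It has degree $m$ and contains $E$. We consider two extensions of $k$.

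The first is $k_1=E(P)^G$. As $G$ permutes a basis of $P$, Galois descent shows that $k_1/F$ is purely transcendental. So $A$ remains a division algebra over $k_1$. On the other hand, $k_1$ splits $\Delta$, since $H^2(G,P)=0$.

The second is $k_2=E_2(M)^G$, where $E_2=E\otimes_FF_2$ and $F_2$ is the function field of the Severi--Brauer variety of $A$. Here $E_2$ is a field, and $k_2$ splits $A$. The module $M$ is a direct summand of $E_2[M]^*=E_2^*\times M$. By unique factorization, $E_2(M)^*/E_2[M]^*$ is a permutation module, so its $H^1$ vanishes. Hence $H^2(G,M)\to H^2(G,E_2(M)^*)$ is injective. Thus $\Delta\otimes k_2$ has exponent $m$, and is a division algebra.

Over $k(s_1,s_2,s_3,s_4)$, with $s_i$ indeterminates, we use symbol algebras to form
$$B_1=A\otimes(s_1,s_2)_m,\qquad B_2=\Delta\otimes(s_3,s_4)_d,$$
both of degree $dm$. The tensor product of a division algebra with a symbol in two new indeterminates is a division algebra, being a central localization of a skew polynomial domain. So over $K_1=k_1(s_1,s_2,s_3^{1/d},s_4)$ the algebra $B_1$ is a division algebra and $B_2$ splits, while over $K_2=k_2(s_1^{1/m},s_2,s_3,s_4)$ the roles are reversed.

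Let $F'$ be the function field of the Severi--Brauer variety of $B_1\otimes B_2^{\mathrm{op}}$. Then $B_1\otimes F'\cong B_2\otimes F'$ contains $A$ and $E$. By (\ref{eq:index}), it remains to show that $dm$ divides the index of the Brauer class $(j+1)[B_1]-j[B_2]$ for every $j$. Let $\ell$ be a prime. Multiplying a Brauer class by an integer prime to $\ell$ preserves the $\ell$-part of its index. Extend scalars to $K_1$ if $\ell\nmid j+1$, and to $K_2$ otherwise, in which case $\ell\nmid j$. In both cases we find that the $\ell$-part of $dm$ divides the index.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}(1)]
Start with the division algebra $A_0=(s,t)_2$ over $F_0=\overline\Q(s,t)$. Given a finite dimensional division algebra $A_i$ with countable center $F_i$, and a nonconstant $f_i\in F_i[x]$, apply Lemma \ref{lem:amalgam} to the splitting field of $f_i$. This gives $A_{i+1}\supseteq A_i$, with countable center $F_{i+1}\supseteq F_i$, in which $f_i$ has a root. By countability, we can arrange that every nonconstant polynomial over $F=\bigcup F_i$ is one of the $f_i$.

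The division ring $D=\bigcup A_i$ has center $F$ and is algebraic over it. Every finite extension of $F$ is simple, and hence embeds in $D$. By Theorem \ref{thm:alg} with $\Omega=\overline F$, $D$ satisfies $(P_n)$ for all $n$. As $D\neq F$ and $F$ is not formally real, Corollary \ref{cor:finite} shows that $[D:F]=\infty$.
\end{proof}

\subsection{Skew Laurent series}

Let $F$ be a field of characteristic $0$, and let $X$ be a geometrically integral $F$-variety of dimension $e\geq1$. Take copies $X_i$ of $X$ for $i\in\Z$, and put
$$K=\bigcup_{r\geq0}F(X_{-r}\times\dotsb\times X_r).$$
Let $\sigma$ be the automorphism of $K$ shifting the indices. For $j\neq0$, the fixed field of $\sigma^j$ is $F$, because subfields involving disjoint sets of indices are linearly disjoint over $F$. Let
$$D=K((g;\sigma))$$
be the division ring of series $\sum_{j\geq j_0}a_jg^j$, with $ga=\sigma(a)g$ for $a\in K$. Its center is $F$, and it is not algebraic over $F$. We denote by $\nu$ the order of a series.

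\begin{lemma}\label{lem:slices}
For $a\in D\setminus F$, the centralizer $C_D(a)$ is a field of one of two types: (I) a conjugate of $K$, or (II) a field $F((t))$ with $\nu(t)>0$.
\end{lemma}
\begin{proof}
After subtracting an element of $F$ from $a=\sum a_jg^j$, we may assume that either $\nu(a)=0$ and $a_0\notin F$, or $\nu(a)\neq0$.

In the first case, the equation $ua=a_0u$ for $u=\sum_{j\geq 0}u_jg^j$ with $u_0=1$ reads
$$u_j(a_0-\sigma^j(a_0))=\sum_{i<j}u_i\sigma^i(a_{j-i})\qquad (j\geq1).$$
It can be solved recursively. So $a$ is conjugate to $a_0$, whose centralizer is $K$.

In the second case, the constant term of any element of $C_D(a)$ of order $0$ is fixed by $\sigma^{\nu(a)}$, and so lies in $F$. Let $t\in C_D(a)$ have least positive order. Then $F((t))\subseteq C_D(a)$. The order of any nonzero $w\in C_D(a)$ can be increased by subtracting a term $\lambda t^j$ with $\lambda\in F$. Iterating, we get $w\in F((t))$.
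\end{proof}

By analogy with $\H$, we call these centralizers the \emph{slices} of $D$. The coordinates of any point of $D^s_c$ lie in one slice.

To compare two slices we use Malcev--Neumann series. For a field $k$ and a bi-ordered group $G$, let $k((G))$ be the division ring of series with well-ordered support, and let $v(w)$ be the least element of the support of $w\neq0$. Bergman's lemma on centralizers (\cite{Ber}, see also \cite[\S2]{LY}) states that for every nonzero $t\in k((G))$ there is a series $u$ with leading term $1$ such that $utu^{-1}$ is supported in the centralizer of $v(t)$ in $G$.

\begin{lemma}\label{lem:disjoint}
Let $C\neq L$ be slices, not both of type (I). Then the map $C\otimes_FL\to D$, $c\otimes\ell\mapsto c\ell$, is injective.
\end{lemma}
\begin{proof}
A finite dimensional $F$-subspace of $F((t))$ has a basis of elements of distinct orders. So if $L$ has type (II), a nonzero tensor can be written as $\sum c_i\otimes\ell_i$, with $c_i\neq0$ and with the $\nu(\ell_i)$ distinct. If $C$ has type (I) then $\nu(c_i)=0$, and hence $\sum c_i\ell_i\neq0$. The case where the types are interchanged is symmetric. Assume, then, that $C=F((t))$, $L=F((t'))$, and $\sum c_i\ell_i=0$ for a tensor written as above.

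Let $k=\overline F$, and choose local parameters $z_1,\dotsc,z_e$ at a smooth $k$-point of $X$, with copies $z_{i1},\dotsc,z_{ie}$ on $X_i$. Let $N$ be the free abelian group on all the $z_{ij}$, ordered lexicographically with $z_{ij}>1$. The shift preserves this order, and Taylor expansion gives a shift-equivariant embedding $K\subseteq k((N))$. Order $G=N\rtimes\langle g\rangle$ first by the degree in $g$ and then by $N$. Then $D\subseteq k((G))$, and $\nu(w)$ is the degree of $v(w)$.

If $\gamma\in G$ has nonzero degree, its centralizer $Z$ meets $N$ trivially. So the degree is injective on $Z$, and $Z$ is cyclic. The same applies to each nontrivial element of $Z$, whose centralizer is therefore $Z$ as well. Also, an element normalizing $Z$ preserves degrees, so it centralizes $Z$ and belongs to $Z$.

Let $Z,Z'$ be the centralizers of $v(t),v(t')$. By Bergman's lemma there is $u$ with $t^u\in k((Z))$ and $v(t^u)=v(t)$. If a series commutes with $t^u$, then so does its part supported outside $Z$. That part is zero, as otherwise its leading monomial would commute with $v(t)$. Hence $uCu^{-1}\subseteq k((Z))$, and likewise $u'Lu'^{-1}\subseteq k((Z'))$ for some $u'$. With $w=uu'^{-1}$, our relation becomes
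\begin{equation}\label{eq:relation}
\sum_i c_i^u\,w\,\ell_i^{u'}=0.
\end{equation}
Let $T=\{\gamma\in G\st\gamma^{-1}Z\gamma=Z'\}$. By the previous paragraph, $T$ is either empty or a coset $Z\gamma_0$, and $\gamma^{-1}Z\gamma\cap Z'=1$ for $\gamma\notin T$. Since $ZTZ'=T$, equation (\ref{eq:relation}) also holds for the part $w_1$ of $w$ supported outside $T$. If $w_1\neq0$, then the leading monomials $v(c_i^u)v(w_1)v(\ell_i^{u'})$ are distinct, because $v(w_1)\notin T$ and the $v(\ell_i^{u'})$ are distinct. This is impossible, so $w\in k((Z))\gamma_0$.

It follows that $w^{-1}k((Z))w=k((Z'))$. Thus $C$ and $L$ both lie in the commutative field $u^{-1}k((Z))u=u'^{-1}k((Z'))u'$. Being centralizers, each of them then contains the other, a contradiction.
\end{proof}

For a tuple $b$ in a field extension of $F$, let $\p_b=\{h\in F[y]\st h(b)=0\}$, and let $Y_b$ be the affine $F$-variety defined by $\p_b$.

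\begin{lemma}\label{lem:dense}
Suppose that $Y_b(F)$ is Zariski dense in $Y_b$ for all $b\in K^s$ and all $b\in F((t))^s$. Then $D$ satisfies $(P_{s+1})$.
\end{lemma}
\begin{proof}
By Theorem \ref{thm:main} and Lemma \ref{lem:rep}, we must show that $J=J_C(b)$ is closed, where $C=C_D(a)$ and $b\in L^s$ for a slice $L$. This is clear if $b\in C^s$, so we may assume that $C$ is a slice other than $L$.

Suppose that both slices have type (I). After conjugating, $C=K$ and $b=\beta^w$, with $\beta\in K^s$ and $w=\sum w_jg^j$. For $h\in K[y]$ we have
$$h(b)w=\sum_j h(\sigma^j(\beta))\,w_jg^j.$$
So $J$ is the ideal of the points $\sigma^j(\beta)$ with $w_j\neq0$, and it is closed.

Otherwise, Lemma \ref{lem:disjoint} gives $J=C\p_b$, so $Y_b(F)\subseteq\V_c(J)$. Let $h$ lie in the closure of $J$, and write $h=\sum c_\lambda h_\lambda$ with $h_\lambda\in F[y]$ and with $c_\lambda\in C$ linearly independent over $F$. Each $h_\lambda$ vanishes on $Y_b(F)$, and hence lies in $\p_b$. Thus $h\in J$.
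\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}(2),(3)]
For (2), take $F=\C$ and $X=\mathbb A^1$. Lemma \ref{lem:dense} applies for all $s$, by Hilbert's Nullstellensatz.

For (3), the case $n=1$ is Remark \ref{rk:rational}, so let $e=n-1\geq1$. Choose a simple complex abelian variety $A$ of dimension $e$; it remains simple over every extension of $\C$. Let $\varepsilon\in A(\C)$ have order $2$. Let $X$ be the projective variety over $F_0=\C(\tau)$ obtained by twisting $A$, along $\C(\sqrt\tau)/F_0$, by the translation by $\varepsilon$. An $F_0$-point of $X$ is a point $P\in A(\C(\sqrt\tau))$ whose Galois conjugate is $P+\varepsilon$. As $A$ contains no rational curves, $A(\C(\sqrt\tau))=A(\C)$. Hence $X(F_0)=\emptyset$.

The class of extensions of $F_0$ over which $X$ has no point is closed under unions of chains, so it has an existentially closed member $F$. This means that $X(F)=\emptyset$, and that whenever $F'\supseteq F$ and $X(F')=\emptyset$, every finite system of equations and inequations over $F$ which is solvable in $F'$ is solvable in $F$. In particular,
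\begin{equation}\label{eq:ec}
X(F(b))=\emptyset\quad\Longrightarrow\quad Y_b(F)\text{ is dense in }Y_b.
\end{equation}
Construct $K$ and $D$ from $F$ and $X_F$. Since $X$ is projective, an $F((t))$-point of $X$ would specialize to an $F$-point. So $X(F((t)))=\emptyset$.

We verify the hypothesis of Lemma \ref{lem:dense} for $s=e$. For $b\in F((t))^e$ it follows from (\ref{eq:ec}). Let $b\in K^e$. If $F(b)$ has transcendence degree $e$ over $F$, then $Y_b=\mathbb A^e$ and we are done. Otherwise, a point of $X(F(b))$ would give a rational map $X^r\dashrightarrow X$ over $F$, for some $r$, with image of dimension less than $e$. Over $\overline F$ this is a rational map $A^r\dashrightarrow A$, hence a translate of a homomorphism. As $A$ is simple, the map is constant. Since $F$ is algebraically closed in $K$, its value is an $F$-point of $X$, which is impossible. So (\ref{eq:ec}) applies again, and $D$ satisfies $(P_n)$.

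Finally, by the primitive element theorem there is $b\in K^{e+1}=K^n$ with $F(b)=F(X_0)$. Then there is $h\in F[y]$ with $h(b)\neq0$ such that the open subset $\{h\neq0\}$ of $Y_b$ admits a morphism to $X$. Let $C=C_D(g)=F((g))$. As $X(C)=\emptyset$, the polynomial $h$ vanishes on $Y_b(C)$, which contains $\V_c(J_C(b))$. But $h\notin J_C(b)$. By Lemma \ref{lem:rep} and Theorem \ref{thm:main}, $D$ does not satisfy $(P_{n+1})$.
\end{proof}

The obstruction in Corollary \ref{cor:weyl} persists in every larger division ring, which suggests a question: if $D$ has characteristic $0$ and $az-za=1$ has no solution in $D$, does $D$ embed in a division ring satisfying $(P_n)$ for all $n$?

\begin{thebibliography}{GSV26}

\bibitem[ACP]{ACP} G. Alon, A. Chapman and E. Paran, \emph{On the geometry of zero sets of central quaternionic polynomials II}, Israel J. Math., doi:10.1007/s11856-025-2879-y; arXiv:2408.08246.

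\bibitem[AP21]{AP21} G. Alon and E. Paran, \emph{A central quaternionic Nullstellensatz}, J. Algebra 574 (2021), 252--261.

\bibitem[AP24]{AP24} G. Alon and E. Paran, \emph{On the geometry of zero sets of central quaternionic polynomials}, J. Algebra 659 (2024), 780--788.

\bibitem[Ber]{Ber} G. M. Bergman, \emph{Conjugates and $n$th roots in Hahn--Laurent group rings}, Bull. Malaysian Math. Soc. (2) 1 (1978), 29--41.

\bibitem[FS]{FS} B. Fein and M. Schacher, \emph{The ordinary quaternions over a Pythagorean field}, Proc. Amer. Math. Soc. 60 (1976), 16--18.

\bibitem[GSS]{GSS} G. Gentili, C. Stoppato and D. C. Struppa, \emph{Regular Functions of a Quaternionic Variable}, Springer, 2013.

\bibitem[GS]{GS} P. Gille and T. Szamuely, \emph{Central Simple Algebras and Galois Cohomology}, Cambridge University Press, 2006.

\bibitem[GSV24]{GSV24} A. Gori, G. Sarfatti and F. Vlacci, \emph{Zero sets and Nullstellensatz type theorems for slice regular quaternionic polynomials}, Linear Algebra Appl. 685 (2024), 162--181.

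\bibitem[GSV26]{GSV26} A. Gori, G. Sarfatti and F. Vlacci, \emph{A strong version of the Hilbert Nullstellensatz for slice regular polynomials in several quaternionic variables}, J. Algebra 687 (2026), 269--291.

\bibitem[Lam]{Lam} T. Y. Lam, \emph{A First Course in Noncommutative Rings}, Springer, 1991.

\bibitem[LY]{LY} Y. Li and J.-T. Yu, \emph{Degree estimate for subalgebras}, arXiv:1010.3502.

\bibitem[Par]{Par} E. Paran, \emph{Characterization of the centrally finite Amitsur--Small division rings}, arXiv:2610.04317.

\bibitem[RS]{RS} L. Rowen and D. J. Saltman, \emph{Simultaneous embeddings of finite dimensional division algebras}, arXiv:1009.1226.

\bibitem[SV92]{SV92} A. Schofield and M. Van den Bergh, \emph{The index of a Brauer class on a Brauer--Severi variety}, Trans. Amer. Math. Soc. 333 (1992), 729--739.

\bibitem[SV94]{SV94} A. Schofield and M. Van den Bergh, \emph{Division algebra coproducts of index $n$}, Trans. Amer. Math. Soc. 341 (1994), 505--517.

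\end{thebibliography}

\end{document}
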